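\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\pe}{\mathrm{proet}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
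\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Hom}{Hom}

\title{Wild Brauer classes and two-forms in arbitrary reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth proper variety over a finite extension $K$ of $\Q_p$, with a nonzero global $2$-form. Ambrosi, Newton and Pagano showed that, after enlarging $K$, there is a Brauer class of order $p$ on $X$ whose evaluation map is surjective over every finite extension. They assume that $X$ has good reduction and that its Hodge numbers do not jump in the special fiber, and they ask whether the second assumption is needed. We show that it is needed, for every $p$. We then prove a replacement that holds with no assumption on the reduction: there is a constant $c$ such that, for every $n>c$, some class killed by $p^n$ takes all values in $\Br(F)[p^{n-c}]$ over every sufficiently large finite extension $F$. The proof gives a formula for the evaluation map in terms of the Hodge--Tate map. We also settle the test case of non-classical Enriques surfaces. As applications, in the presence of a $2$-form every finite place of a number field potentially obstructs weak approximation, and the Albanese kernel acquires arbitrarily large finite quotients.
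\end{abstract}

\maketitle

\section{Introduction}
This article answers a question of Ambrosi, Newton and Pagano on the values of Brauer classes at $p$-adic points, and extends their existence theorem to all reduction types. We first recall that theorem.

\subsection{Wild Brauer classes for good reduction}
Let $K$ be a finite extension of $\Q_p$ and let $X$ be a smooth, proper, geometrically connected variety over $K$. For finite extensions $F/L/K$, a class $A\in\Br(X_L)$ defines an evaluation map
\[\ev_A^F:X(F)\longrightarrow\Br(F)\simeq\Q/\Z.\]
These maps are the local terms of the Brauer--Manin obstruction. If $X$ has good reduction and the order of $A$ is prime to $p$, then $\ev_A^F$ is constant as soon as $F$ is large enough. Classes of order $p$ can behave differently. Consider the following property of $X$.
\begin{itemize}
\item[(W)] There are a finite extension $L/K$ and $A\in\Br(X_L)[p]$ such that $\ev_A^F:X(F)\to\Br(F)[p]$ is surjective for every finite extension $F/L$.
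\end{itemize}
Suppose that $X$ has a smooth proper model whose special fiber $Y$ satisfies
\[(\heartsuit)\qquad \dim H^i(Y,\Omega^j)=\dim H^i(X,\Omega^j)\quad\text{for all }i,j.\]
Ambrosi, Newton and Pagano \cite[\S1.1]{ANP} prove that (W) then holds if $H^0(X,\Omega^2)\neq0$, and they note that the converse is true as well. In the remark that ends \cite[\S1.1]{ANP} they leave open whether $(\heartsuit)$ is necessary. As a first test case they propose Enriques surfaces over $2$-adic fields with good non-classical reduction.

\subsection{Set up and statement of the results}
It turns out that $2$-forms govern classes of large $p$-power order, and that classes of order $p$ depend on finer integral information. Our main theorem makes no reference to a model of $X$.

\begin{thm}\label{main}
Let $X$ be a smooth, proper, geometrically connected variety over a finite extension $K$ of $\Q_p$. The following are equivalent.
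\begin{enumerate}[(i)]
\item $H^0(X,\Omega^2)\neq0$.
\item There is an integer $c\geq0$ with the following property. For every $n>c$ there are a finite extension $L/K$ and a class $A\in\Br(X_L)[p^n]$ such that
\[\ev_A^F(X(F))\supset\Br(F)[p^{n-c}]\quad\text{for every finite extension }F/L.\]
\end{enumerate}
\end{thm}

The second theorem answers the question of \cite{ANP}. Without $(\heartsuit)$, both implications between (W) and the existence of a $2$-form fail.

\begin{thm}\label{examples}
\begin{enumerate}[(a)]
\item For every prime $p$ and every $N\geq1$, there is a smooth projective fivefold $X$ with good reduction over a finite extension $K$ of $\Q_p$ such that $H^0(X,\Omega^2)\neq0$ and the following holds. For every finite $L/K$ and every $A\in\Br(X_L)[p^N]$ there is a finite $L'/L$ with $\ev_A^F=0$ for all finite $F/L'$. In particular \textup{(W)} fails.
\item Let $X$ be an Enriques surface over a finite extension of $\Q_2$, with a smooth proper model whose special fiber is non-classical. Then \textup{(W)} holds, although $H^0(X,\Omega^2)=0$.
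\end{enumerate}
\end{thm}

Part (a) also shows that the constant $c$ of Theorem \ref{main} cannot be bounded in terms of $p$ and $\dim X$, even for good reduction.

\subsection{History of the problem}
\subsubsection{Evaluation maps}
Colliot-Th\'el\`ene and Skorobogatov \cite{CTS} gave conditions under which places of good reduction play no role in the Brauer--Manin obstruction. For classes of order divisible by $p$, Saito and Sato \cite{SS} showed, for good reduction among other cases, that a class vanishing at all closed points extends to the integral model. Bright and Newton \cite{BN} described the variation of the evaluation map on residue discs by means of Kato's refined Swan conductor. They deduced the first general existence theorem, for good \emph{ordinary} reduction. The theorem of \cite{ANP} replaces ordinarity by $(\heartsuit)$, using prismatic cohomology.

\subsubsection{Symbols and differential forms}
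The idea of detecting a mod $p^n$ cohomology class through the logarithmic derivative of a symbol goes back to Bloch and Kato \cite{BK} and to Bloch and Esnault \cite{BE}. The expression of the Hilbert symbol through differentials is due to Sen \cite{Sen}. The form in which we use it is close to that of Kurihara \cite{Kur}.

\subsection{Scope of the method and applications}
The arguments of \cite{BN} and \cite{ANP} for existence use the cohomology of a proper special fiber. Ours takes place on a small $p$-adic open subset of $X$, which exists for every reduction type. The only global input is the rational Hodge--Tate decomposition.

\subsubsection{Weak approximation}
Let $Z$ be a smooth, proper, geometrically connected variety over a number field $M$. A place of $M$ is called \emph{potentially relevant} if some Brauer class, defined over a finite extension of $M$, has non-constant evaluation at a place above it. When $H^0(Z,\Omega^2)\neq0$, all but finitely many places are potentially relevant by \cite[\S1.1]{ANP}. We show that there are no exceptions among the finite places.

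\begin{cor}\label{weak}
Assume that $H^0(Z,\Omega^2)\neq0$. Let $\mathfrak p$ be any finite place of $M$, of residue characteristic $p$, and let $m\geq1$. There are a finite extension $M'/M$, a place $\mathfrak q$ of $M'$ above $\mathfrak p$ and a class in $\Br(Z_{M'})$ whose evaluation on $Z(M'_{\mathfrak q})$ takes every value in $\frac{1}{p^m}\Z/\Z$.
\end{cor}

\subsubsection{Zero cycles}
Let $T(X)$ be the kernel of the Albanese map on the Chow group of zero cycles of degree zero. By Mumford \cite{Mum}, a $2$-form on a complex surface forces this group to be very large. Over $p$-adic fields, nontrivial finite quotients of $T(X)$ were found for products of elliptic curves in \cite{RS} and \cite{MR}. We obtain such quotients for every variety with a $2$-form.

\begin{cor}\label{albanese}
Let $X$ be a smooth, proper, geometrically connected variety over a field $K$ that is either a finite extension of $\Q_p$ or a number field. Put $h=\dim H^0(X,\Omega^2)$. For every $m\geq1$ there is a finite extension $L/K$ such that $T(X_L)$ surjects onto $(\Z/p^m)^h$. In the local case $L$ can be chosen so that the same holds over every finite extension of $L$.
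\end{cor}

\subsubsection{What remains open}
We do not decide whether a \emph{surface} with good reduction and a nonzero $2$-form always satisfies (W). Nor do we address Wittenberg's broader question, recalled in \cite[\S1.1]{ANP}, whether the Hasse principle and weak approximation over all finite extensions force rational connectedness.

\subsection{Outline of the proof}
In Section 2 we rewrite Sen's reciprocity law as a linear form $\varepsilon$ on $\Omega^1_{\cO_F/\Z_p}$, whose image does not depend on $F$. In Section 3 we start from a $p$-adic cohomology class $v$ whose Hodge--Tate $2$-form is nonzero. We write $v$ modulo $p^n$ as a sum of symbols on an open set, and we show that the logarithmic derivative of this sum agrees with the Hodge--Tate form modulo $p^{n-2}$. In Section 4 we prove that, on a bidisc, the evaluation map is obtained by applying $\varepsilon$ to a primitive of this logarithmic derivative. Theorem \ref{main} follows in Section 5, by taking one coordinate to be a uniformizer of $F$ and letting the other vary. Section 6 contains the proofs of the corollaries and of Theorem \ref{examples}.

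\subsection{Notation}
We fix an algebraic closure $\Kb$ of $K$, with completion $C$, and write $\Xb=X_{\Kb}$. The valuation on $C$ is normalized by $\val(p)=1$. For a complete valued field $F$, we write $\cO_F\langle u_1,u_2\rangle$ for the ring of power series over $\cO_F$ whose coefficients tend to zero.

We fix a compatible system of primitive $p^n$-th roots of unity $\zeta_{p^n}$. On a scheme over $\Q_p(\zeta_{p^n})$ it identifies $\mu_{p^n}^{\otimes2}$ with $\mu_{p^n}$. For units $a,b$ on such a scheme, $(a,b)_n$ is the Brauer class of the cup product of their Kummer classes modulo $p^n$.

We often use that $\Br(\Xb)=\varinjlim_L\Br(X_L)$, and likewise for open subsets of $X$. Thus a class in $\Br(\Xb)[p^n]$ lifts to some $\Br(X_L)[p^n]$, and two lifts agree after enlarging $L$.

\section{The Hilbert symbol and differentials}
This section collects the local input. Let $n\geq2$ and let $F$ be a finite extension of $\Q_p$ containing $\zeta=\zeta_{p^n}$. Let $\pi$ be a uniformizer of $F$ and let $\mathfrak d_F$ be the different of $F/\Q_p$. The module
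\[\Omega_F:=\Omega^1_{\cO_F/\Z_p}\]
is generated by $d\pi$ and has annihilator $\mathfrak d_F$. We write the Hilbert symbol additively,
\[[a,b]=p^n\inv_F(a,b)_n\in\Z/p^n\qquad(a,b\in F^\times).\]
It is antisymmetric.

\subsection{Sen's reciprocity law}
Let $W$ be the ring of integers of the maximal unramified subfield of $F$.

\begin{thm}[Sen \cite{Sen}; see also \cite{Kur}]\label{sen}
Let $a\in1+p^3\cO_F$ and $b\in\cO_F^\times$. Choose $g,h\in W[T]$ with $g(\pi)=b$ and $h(\pi)=\zeta$. Then
\[[a,b]=\pm\frac1{p^n}\Tr_{F/\Q_p}\Big(\frac{\zeta}{h'(\pi)}\cdot\frac{g'(\pi)}{b}\cdot\log a\Big)\bmod p^n,\]
where the sign depends only on conventions.
\end{thm}

The formula holds whenever $\val(a-1)>2/(p-1)$. The weaker statement above lets us treat all primes at once.

\begin{lem}\label{epsilon}
There is a $\Z_p$-linear map $\varepsilon:\Omega_F\to\Z/p^n$ with the following properties.
\begin{enumerate}[(i)]
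\item $[a,b]=\varepsilon\big(p^{-3}\log a\cdot\dlog b\big)$ for $a\in1+p^3\cO_F$ and $b\in\cO_F^\times$.
\item The image of $\varepsilon$ is $p^2\Z/p^n$.
\item $\varepsilon(p^3dz)=0$ for every $z\in\cO_F$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $F_0=\Q_p(\zeta)$, and let $\mathfrak d$ be the different of $F/F_0$. The element $d\zeta=h'(\pi)d\pi$ generates the kernel of $\Omega_F\to\Omega^1_{\cO_F/\cO_{F_0}}$, so $(h'(\pi))+\mathfrak d_F=\mathfrak d$. Since $F_0/\Q_p$ is ramified, $\mathfrak d_F$ is strictly contained in $\mathfrak d$. Hence $h'(\pi)$ generates $\mathfrak d$.

With the sign of Theorem \ref{sen}, define
\[\tilde\varepsilon(z)=\pm p^{3-n}\Tr_{F/\Q_p}\big(\zeta z/h'(\pi)\big),\qquad z\in\cO_F.\]
We have $\Tr_{F/F_0}(\mathfrak d^{-1})=\cO_{F_0}$ and $\Tr_{F_0/\Q_p}(\cO_{F_0})=p^{n-1}\Z_p$. Therefore $\tilde\varepsilon(\cO_F)=p^2\Z_p$. The different of $F_0/\Q_p$ has valuation $n-\frac1{p-1}$, so $\mathfrak d_F\subset p^{n-1}\cO_F$ and $\tilde\varepsilon(\mathfrak d_F)\subset p^{n}\Z_p$. Thus $\varepsilon(z\,d\pi)=\tilde\varepsilon(z)\bmod p^n$ is well defined and satisfies (ii). Property (i) is Theorem \ref{sen}.

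For (iii), take $a=\exp(p^3z)$ and $b=\exp(p^3)$. Since $b\in\Z_p^\times$, we have $\dlog b=0$, and (i) gives $[a,b]=0$. Then $0=[b,a]=\varepsilon(\dlog a)=\varepsilon(p^3dz)$.
\end{proof}

\subsection{A chain rule}
We will substitute elements of $\cO_F$ in power series defined over a subfield. The next lemma allows us to ignore the differentials of the coefficients.

\begin{lem}\label{chain}
Let $L_0\subset F$ be a finite extension of $\Q_p$ with uniformizer $\pi_0$. Assume that $\pi_0$ is a $p^n$-th power in $F$. For $\varphi\in\cO_{L_0}\langle u_1,u_2\rangle$ and $u=(u_1,u_2)\in\cO_F^2$ we have
\[d(\varphi(u))\equiv\frac{\partial\varphi}{\partial u_1}(u)\,du_1+\frac{\partial\varphi}{\partial u_2}(u)\,du_2\pmod{p^n\Omega_F}.\]
\end{lem}

\begin{proof}
The differential of an element of $\cO_{L_0}$ is a multiple of $d\pi_0$, which lies in $p^n\Omega_F$. For a polynomial $\varphi$ the claim now follows from the Leibniz rule. A general $\varphi$ is congruent to a polynomial modulo $p^n$.
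\end{proof}

\section{The Hodge--Tate map and symbols}
We now construct the Brauer classes. Throughout Sections 3 and 4, $X$ is smooth, proper and geometrically connected of dimension $d\geq2$ over $K$. After enlarging $K$ we assume that $X(K)\neq\emptyset$.

\subsection{The Hodge--Tate map}
We recall two results of $p$-adic Hodge theory, due to Faltings, in the form given by Scholze. Let $S$ be a smooth rigid space over $C$. A unit $a$ on $S$ has a Kummer class $\kappa(a)\in H^1(S_\pe,\widehat\Z_p(1))$.
\begin{enumerate}[(HT1)]
\item There is a functorial $\cO(S)$-linear map
\[H^2(S_\pe,\widehat\cO(2))\longrightarrow H^0(S,\Omega^2)\]
that sends $\kappa(a)\cup\kappa(b)$ to $\dlog a\wedge\dlog b$. See \cite[Proposition 3.23 and Lemma 3.24]{Sch2}.
\item For $S=X_C$, the resulting $\Z_p$-linear map
\[\HT:H^2(\Xb,\Z_p(2))\longrightarrow H^0(X_C,\Omega^2)\]
has image spanning the target over $C$. This follows from the Hodge--Tate spectral sequence and its degeneration. See \cite[Theorem 3.20]{Sch2} and \cite[Theorem 13.3]{BMS}.
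\end{enumerate}
For $v\in H^2(\Xb,\Z_p(2))$, let $\beta_n(v)\in\Br(\Xb)[p^n]$ be the Brauer class of $v\bmod p^n$. The map $\beta_n$ is additive.

We also need the following standard integral bound. It is important that the constant does not depend on $g$.

\begin{lem}\label{bound}
Let $g\in\cO_C\langle T_1^{\pm1},\dots,T_d^{\pm1}\rangle$ have nonzero reduction. Let $S$ be the subset $\{|g|=1\}$ of the torus $\{|T_1|=\dots=|T_d|=1\}$, and put $R=\cO^+(S)$. The map of \textup{(HT1)} sends $H^2(S_\pe,\widehat\cO^+(2))$ into
\[p^{-2}\bigoplus_{j<k}R\,dT_j\wedge dT_k.\]
\end{lem}

\begin{proof}
Adjoining all $p$-power roots of the $T_j$ gives an affinoid perfectoid cover of $S$ with group $\Gamma=\Z_p(1)^d$. Its ring of integral functions is the completed direct sum $R_\infty$ of the modules $R\,T^\alpha$, for $\alpha\in(\Z[1/p]\cap[0,1))^d$. The map $H^2(\Gamma,R_\infty(2))\to H^2(S_\pe,\widehat\cO^+(2))$ is an almost isomorphism, so its cokernel is killed by $p$. The cohomology of the part $\alpha\neq0$ is killed by $\zeta_p-1$, hence by $p$. For both facts see \cite[Lemmas 5.5 and 5.6]{Sch1} and \cite[\S8]{BMS}. The remaining summand $H^2(\Gamma,R(2))$ is generated over $R$ by the classes $\kappa(T_j)\cup\kappa(T_k)$. These map to $\dlog T_j\wedge\dlog T_k$.
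\end{proof}

\subsection{A small chart}
The following chart takes the place of a good model of $X$.

\begin{lem}\label{chart}
There is an affine $\cO_K$-scheme $\cU$ whose generic fiber is a dense open subset of $X$, together with an \'etale map $(T_1,\dots,T_d):\cU\to\G_m^d$ that is an isomorphism on special fibers.
\end{lem}

\begin{proof}
By the local structure of \'etale maps, a $K$-point of $X$ has a neighborhood of the form $\Spec K[T_1,\dots,T_d,y,1/g]/(f)$. We may assume that the point is the origin and that $g(0)=\frac{\partial f}{\partial y}(0)=1$. Substitute $p^{2b}T_j$ for $T_j$ and $p^by$ for $y$, and divide $f$ by $p^b$. For large $b$ the new polynomials have coefficients in $\cO_K$, and $f\equiv y$, $g\equiv1$ modulo $p$. Take
\[\cU=\Spec\cO_K\Big[T_1^{\pm1},\dots,T_d^{\pm1},y,\Big(g\frac{\partial f}{\partial y}\Big)^{-1}\Big]\Big/(f).\qedhere\]
\end{proof}

We fix such a chart. Its $p$-adic completion is that of $\G_m^d$, so it identifies the torus $\{|T_j|=1\}$ with an open subspace of the rigid space $X_C$. On this torus we write
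\[\HT(v)=\sum_{j<k}f_{jk}\,dT_j\wedge dT_k,\qquad f_{jk}\in C\langle T_1^{\pm1},\dots,T_d^{\pm1}\rangle.\]
Let $\rho(v)$ be the smallest valuation of a coefficient of one of the $f_{jk}$. Since $X_C$ is irreducible, $\rho(v)$ is finite whenever $\HT(v)\neq0$.

\subsection{Approximation by symbols}
Let $v$ satisfy $\HT(v)\neq0$. We number the coordinates so that the minimum $\rho(v)$ is attained by $f_{12}$.

\begin{prop}\label{symbols}
Let $n\geq2$ be an integer with $n-2>\rho(v)$. There exist
\begin{itemize}
\item a finite extension $L_0/K$ containing $\zeta_{p^n}$, and a lift $A\in\Br(X_{L_0})[p^n]$ of $\beta_n(v)$,
\item an open subscheme $\cV\subset\cU_{\cO_{L_0}}$ and a point $P\in\cV(\cO_{L_0})$,
\item finitely many units $a_i,b_i$ on $\cV$ with $a_i(P)=b_i(P)=1$,
\end{itemize}
with the following two properties.
\begin{enumerate}[(i)]
\item $A=\sum_i(a_i,b_i)_n$ on the generic fiber of $\cV$.
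\item Let $w$ be the coefficient of $dT_1\wedge dT_2$ in the relative form $\sum_i\dlog a_i\wedge\dlog b_i$. The Taylor series of $w$ in the coordinates $t_j=T_j-T_j(P)$ is the product of a constant of valuation $\rho(v)$ and a unit of $\cO_{L_0}[[t_1,\dots,t_d]]$.
\end{enumerate}
In particular $\rho(v)\geq0$.
\end{prop}

\begin{proof}
\underline{Step 1:} We choose the symbols. By the theorem of Merkurjev and Suslin \cite{MS}, the group $H^2(\Kb(X),\mu_{p^n}^{\otimes2})$ is generated by cup products of Kummer classes. So there are a nonzero regular function $g$ on $\cU_{\Kb}$ and units $a_i,b_i$ on $\{g\neq0\}$ such that, on this open set,
\begin{equation}\tag{$\star$}
v\equiv\sum_i\kappa(a_i)\cup\kappa(b_i)\pmod{p^n}.
\end{equation}
These functions are defined over a finite extension $L_0$ containing $\zeta_{p^n}$. After scaling, $g$ is regular on $\cU_{\cO_{L_0}}$ and has nonzero reduction. Let $\cV\subset\cU_{\cO_{L_0}}$ be the locus where $g$ is invertible. It is regular and its special fiber is integral. Hence $a_i$ and $b_i$ become units on $\cV$ after multiplication by constants. Such a multiplication changes neither their Kummer classes over $\Kb$ nor their relative logarithmic derivatives.

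\underline{Step 2:} We compare $w$ with $f_{12}$. Let $S=\{|g|=1\}$ and $R$ be as in Lemma \ref{bound}. By $(\star)$, the class
\[v|_S-\sum_i\kappa(a_i)\cup\kappa(b_i)\in H^2(S_\pe,\widehat\Z_p(2))\]
is divisible by $p^n$. The map $\widehat\Z_p\to\widehat\cO$ factors through $\widehat\cO^+$. So (HT1) and Lemma \ref{bound} give
\[f_{12}-w\in p^{n-2}R.\]
Write $f_{12}=\lambda f$, where $\lambda\in C$ has valuation $\rho(v)$ and $f$ is integral with nonzero reduction $\bar f$. Since $n-2>\rho(v)$, the function $w/\lambda$ lies in $R$ and has reduction $\bar f$.

\underline{Step 3:} We choose the point. The scheme $\cV$ is smooth. After enlarging $L_0$, it therefore has an $\cO_{L_0}$-point $P$ at whose reduction $\bar f$ does not vanish. The Taylor series of $w/\lambda$ at $P$ is a unit of $\cO_C[[t_1,\dots,t_d]]$. This gives (ii), with the constant $w(P)$. Now divide $a_i$ by $a_i(P)$ and $b_i$ by $b_i(P)$, and enlarge $L_0$ so that $\beta_n(v)$ has a lift $A$ killed by $p^n$. By $(\star)$, the identity (i) holds over $\Kb$. It holds over $L_0$ after one more enlargement.
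\end{proof}

\section{A formula for the evaluation map}
Here we compute the values of $A$ near $P$. We keep the data of Proposition \ref{symbols}. Let $L$ be obtained from $L_0$ by adjoining a $p^n$-th root of a uniformizer.

Set $t_3=\dots=t_d=0$, and regard $a_i$, $b_i$ and $w$ as elements of $\cO_{L_0}[[t_1,t_2]]$. For a finite extension $F/L$ and $u=(u_1,u_2)\in\cO_F^2$, let $x_u\in\cV(\cO_F)\subset X(F)$ be the point with coordinates
\[(t_1,\dots,t_d)=(p^4u_1,p^4u_2,0,\dots,0).\]

\begin{thm}\label{formula}
For every finite extension $F/L$ and every $u\in\cO_F^2$,
\[p^n\inv_FA(x_u)=-\varepsilon\Big(p^5\Big(\int_0^{u_2}w(p^4u_1,p^4y)\,dy\Big)\,du_1\Big).\]
The integral is taken term by term, and $du_1$ is the differential of $u_1$ in $\Omega_F$.
\end{thm}

\begin{proof}
\underline{Step 1:} We make a formal computation. Consider the $1$-form
\[\theta=\sum_i\log a_i\cdot\dlog b_i=\theta_1\,dt_1+\theta_2\,dt_2,\qquad\theta_j\in L_0[[t_1,t_2]].\]
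It satisfies $d\theta=w\,dt_1\wedge dt_2$. Put
\[\Phi=\int_0^{t_1}\theta_1(y,0)\,dy+\int_0^{t_2}\theta_2(t_1,y)\,dy.\]
Then $\theta-d\Phi=\gamma\,dt_1$ for a series $\gamma$ with $\gamma(t_1,0)=0$ and $\partial\gamma/\partial t_2=-w$. Therefore
\[\theta=d\Phi-\Big(\int_0^{t_2}w(t_1,y)\,dy\Big)dt_1.\]

\underline{Step 2:} We bound the denominators. The series $\log a_i$ has no constant term, and its partial derivatives are integral. By Euler's identity, its homogeneous part of degree $k$ has coefficients in $\frac1k\cO_{L_0}$. Recall that $\val(k)\leq k-1$. It follows that $\theta_j$ has no constant term, and that its coefficients in degree $k\geq1$ have valuation at least $-(k-1)$. The series $\Phi$ thus starts in degree $2$, and its coefficients in degree $k+1$ have valuation at least $-(2k-1)$.

Substitute $t_j=p^4u_j$, treating the $u_j$ as variables for the moment. The coefficients of $\Phi$ in degree $k+1$ now have valuation at least $2k+5$. Hence $\Phi=p^6\Phi_0$ with $\Phi_0\in\cO_{L_0}\langle u_1,u_2\rangle$. The series $p^{-3}\log a_i$ and $b_i^{\pm1}$ also lie in $\cO_{L_0}\langle u_1,u_2\rangle$. Step 1 becomes the following identity of $1$-forms with coefficients in this ring:
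\begin{equation}\tag{$\star\star$}
\sum_ip^{-3}\log a_i\cdot\dlog b_i=p^3\,d\Phi_0-p^5\Big(\int_0^{u_2}w(p^4u_1,p^4y)\,dy\Big)du_1.
\end{equation}

\underline{Step 3:} We specialize at $u\in\cO_F^2$. Since $a_i(x_u)\in1+p^4\cO_F$, Proposition \ref{symbols}(i) and Lemma \ref{epsilon}(i) give
\[p^n\inv_FA(x_u)=\sum_i[a_i(x_u),b_i(x_u)]=\varepsilon\Big(\sum_ip^{-3}\log a_i(x_u)\cdot\dlog\big(b_i(x_u)\big)\Big).\]
By Lemma \ref{chain}, formal differentiation commutes with specialization modulo $p^n\Omega_F$, and $\varepsilon$ kills $p^n\Omega_F$. So we may apply $(\star\star)$. Its first term contributes $\varepsilon\big(p^3d(\Phi_0(u))\big)$, which vanishes by Lemma \ref{epsilon}(iii). Its second term is the one in the statement.
\end{proof}

\section{Proof of the main theorem}
We prove a version of Theorem \ref{main} with an explicit constant.

\begin{thm}\label{precise}
Let $v\in H^2(\Xb,\Z_p(2))$ satisfy $\HT(v)\neq0$, and put $c(v)=\lceil\rho(v)\rceil+7$. For every $n>c(v)$ there are a finite extension $L/K$ and a lift $A\in\Br(X_L)[p^n]$ of $\beta_n(v)$ such that
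\[\ev_A^F(X(F))\supset\Br(F)[p^{n-c(v)}]\quad\text{for every finite extension }F/L.\]
\end{thm}

\begin{proof}
Take $A$ and $L$ as in Section 4, and put $e=\lceil\rho(v)\rceil$. Let $F/L$ be finite, with uniformizer $\pi$. Write
\[w(p^4\pi,t_2)=\sum_{k\geq0}w_kt_2^k.\]
By Proposition \ref{symbols}(ii), we have $\val(w_0)=\rho(v)$ and $w_k\in w_0\cO_F$ for all $k$. By Lemma \ref{epsilon}(ii), there is $z\in\cO_F$ with $\varepsilon(z\,d\pi)=p^2$. Put $z'=p^ez/w_0\in\cO_F$.

We evaluate $A$ at the points $x_u$ with $u=(\pi,sz')$ and $s\in\Z_p$. We have
\[p^5\int_0^{sz'}w(p^4\pi,p^4y)\,dy=\sum_{k\geq0}\frac{p^{5+4k}w_kz'^{\,k+1}}{k+1}s^{k+1}=p^{5+e}\Big(zs+\sum_{k\geq1}p^{3k}z_ks^{k+1}\Big),\]
where
\[z_k=\frac{p^k}{k+1}\cdot\frac{w_k}{w_0}\cdot zz'^{\,k}\in\cO_F.\]
Choose integers $m_k$ with $\varepsilon(z_k\,d\pi)=p^2m_k$. Theorem \ref{formula} gives
\[p^n\inv_FA(x_u)=-p^{7+e}\Big(s+\sum_{k=1}^{n}p^{3k}m_ks^{k+1}\Big)\quad\text{in }\Z/p^n.\]
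The polynomial in parentheses is congruent to $s$ modulo $p$. By Hensel's lemma it maps $\Z_p$ onto $\Z_p$. So the left side takes every value in $p^{7+e}\Z/p^n$, as required.
\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem \ref{main}]
Assume (i). Then $\dim X\geq2$, and we may enlarge $K$ so that $X(K)\neq\emptyset$. By (HT2) there is a class $v$ with $\HT(v)\neq0$. Theorem \ref{precise} gives (ii).

Now assume that $H^0(X,\Omega^2)=0$. By the Lefschetz theorem on $(1,1)$-classes, the Picard number of $\Xb$ equals its second Betti number. Hence $\Br(\Xb)$ is finite, say of order $b$. Any $A\in\Br(X_L)$ is then killed by $b$ over some finite extension $F/L$. The inclusion in (ii) would force $p^{n-c}$ to divide $b$, which is false for large $n$.
\end{proof}

\section{Applications}
\subsection{Weak approximation}
\begin{proof}[Proof of Corollary \ref{weak}]
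Put $K=M_{\mathfrak p}$ and $X=Z_K$, and let $\overline M$ be the algebraic closure of $M$ in $\Kb$. Apply Theorem \ref{main} with $n=m+c$ to obtain $L$ and $A$. The map $H^2(Z_{\overline M},\mu_{p^n})\to H^2(\Xb,\mu_{p^n})$ is bijective. So there are a number field $M'\subset\overline M$ containing $M$ and a class $A'\in\Br(Z_{M'})$ with the same image as $A$ in $\Br(\Xb)$.

Let $\mathfrak q$ be the place given by $M'\subset\Kb$. Every finite extension of $K$ is generated by an element of $\overline M$. After enlarging $M'$, we may therefore assume that $M'_{\mathfrak q}$ contains $L$ and that $A$ and $A'$ agree over $M'_{\mathfrak q}$. Then $A'$ has the required property.
\end{proof}

\subsection{The Albanese kernel}
We use the evaluation pairing $CH_0(X_F)\times\Br(X_F)\to\Br(F)$.

\begin{proof}[Proof of Corollary \ref{albanese}]
We may assume $h>0$. After enlarging $K$, the variety $X$ has a rational point, and there is a morphism $i:D\to X$ from a smooth, projective, geometrically connected curve with a rational point whose Jacobian $J$ surjects onto $\Alb_X$. By Poincar\'e reducibility, there is a homomorphism $\sigma:\Alb_X\to J$ whose composite with $J\to\Alb_X$ is multiplication by an integer $b\geq1$. For a field $F\supset K$ and points $x,x'\in X(F)$, put
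\[z(x,x')=b([x]-[x'])-i_*\sigma\big(\alb([x]-[x'])\big)\in T(X_F).\]
Here we use $J(F)=\Pic^0(D_F)$.

\underline{The local case.} By (HT2) there is a free $\Z_p$-submodule $H\subset H^2(\Xb,\Z_p(2))$ of rank $h$ on which $\HT$ is injective. The function $\rho$ is finite and locally constant on the compact set $H\setminus pH$. Hence $c(v)\leq c_0$ on this set, for some integer $c_0$. Put $n=m+c_0+\val(b)$.

Choose $L$ and a homomorphism $H/p^n\to\Br(X_L)$, $v\mapsto A_v$, that lifts $\beta_n$. The group $H/p^n$ is finite. After enlarging $L$, we may therefore assume that the conclusion of Theorem \ref{precise} holds, with $c_0$ in place of $c(v)$, for every $A_v$ with $v\notin pH$. Since $\Br(D_{\Kb})=0$, we may also assume that $i^*A_v=0$ for all $v$. Then, for $F/L$ finite,
\[A_v(z(x,x'))=b\,(A_v(x)-A_v(x')).\]
So for each $v\notin pH$, the class $A_v$ takes a value of order at least $p^m$ on some cycle $z(x,x')$.

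Let $I$ be the image of $T(X_F)\to\Hom(H/p^n,\Q/\Z)$. By the last paragraph, the annihilator of $I$ in $H/p^n$ is contained in $p^mH/p^n$. Hence $I$ contains $\Hom(H/p^m,\Q/\Z)\simeq(\Z/p^m)^h$. A subgroup of a finite abelian group is isomorphic to a quotient of that group, and the claim follows.

\underline{The global case.} Choose a place $\mathfrak p$ of $K$ above $p$. Run the preceding argument over $K_{\mathfrak p}$, with $D$ and $\sigma$ defined over $K$. It uses finitely many points $x,x'\in X(F)$. Evaluation maps are locally constant, and the points of $X(F)$ that are algebraic over $K$ are dense, because $X$ is smooth. So we may take all these points in $X(K')$ for a number field $K\subset K'\subset F$. The cycles $z(x,x')$ then come from $T(X_{K'})$, and the last paragraph applies to the image of $T(X_{K'})$.
\end{proof}

\subsection{A two-form without wild classes of small order}
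We use a quotient by a group of translations that does not act freely modulo $p$, made free by a Godeaux--Serre variety. Related quotients are used to produce torsion in $p$-adic cohomology in \cite[\S2]{BMS}.

\begin{proof}[Proof of Theorem \ref{examples}(a)]
Put $q=p^N$. Let $\mathcal B$ be an abelian scheme of relative dimension $2$ over $\cO_K$, with generic fiber $B$. Enlarge $K$ so that it contains $\zeta_q$ and so that $G=B(\Kb)[q]$ consists of rational points. Since $B(K)=\mathcal B(\cO_K)$, the constant group $G$ acts on $\mathcal B$ by translations.

\underline{Step 1:} We construct $X$. We follow \cite[\S20]{Ser}. Let $\mathbb P$ be the projective space over $\cO_K$ attached to four copies of the regular representation of $G$. The locus where $G$ does not act freely has codimension at least $4$ in each fiber. Apply Bertini's theorem to the special fiber of $\mathbb P/G$, after an unramified extension of $K$, and lift the equations. We obtain a $G$-stable smooth complete intersection $\mathcal W\subset\mathbb P$ of relative dimension $3$ on which $G$ acts freely. Let $W$ be its generic fiber, and set
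\[\cX=(\mathcal B\times\mathcal W)/G.\]
The diagonal action is free. So $\cX$ is smooth and projective over $\cO_K$, of relative dimension $5$, and $\mathcal B\times\mathcal W\to\cX$ is an \'etale $G$-torsor. The generic fiber $X$ has a map
\[f:X\longrightarrow B'=B/G,\]
which is an \'etale locally trivial bundle with fiber $W$. Pulling back a nonzero $2$-form from $B'$ shows that $H^0(X,\Omega^2)\neq0$.

\underline{Step 2:} We compute $\Br(\Xb)[q]$. By the Lefschetz theorem, $H^1(W_{\Kb},\mu_q)=0$ and $H^2(W_{\Kb},\mu_q)$ is generated by the class of $\cO(1)$. This line bundle is $G$-linearized, so it descends to $X$. By the Leray spectral sequence of $f$, the group $H^2(\Xb,\mu_q)$ is generated by the class of a line bundle and by $f^*H^2(B'_{\Kb},\mu_q)$.

Identify $\mu_q$ with $\Z/q$ by means of $\zeta_q$. The group $H^2(B'_{\Kb},\Z/q)$ is generated by cup products of classes of degree one. The covering $B\to B'$ is isomorphic to multiplication by $q$, so $H^1(B'_{\Kb},\Z/q)=\Hom(G,\Z/q)$. The pullback of this covering to $X$ is $B\times W\to X$. Hence $\Br(\Xb)[q]$ is generated by the images of the classes $\chi\cup\chi'$, where $\chi,\chi'\in\Hom(G,\Z/q)$ are viewed as characters of the torsor $B\times W\to X$.

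\underline{Step 3:} We conclude. This torsor extends to an \'etale torsor over $\cX$. So $\chi\cup\chi'$ is defined in $H^2(\cX,\Z/q)$. The map $\Z/q\to\G_m$ given by $1\mapsto\zeta_q$ sends it to $\Br(\cX)$. Thus every element of $\Br(\Xb)[q]$ comes from $\Br(\cX)$.

Let $A\in\Br(X_L)[q]$. Over some finite extension $L'/L$ it agrees with a class from $\Br(\cX)$. For $F/L'$ finite we have $X(F)=\cX(\cO_F)$, so $\ev_A^F$ factors through $\Br(\cO_F)=0$.
\end{proof}

\subsection{Wild classes without a two-form}
We need the following dichotomy, which is proved in \cite[\S2.2]{ANP} using \cite{BN}. It does not require $(\heartsuit)$.

\begin{thm}[\cite{ANP}]\label{dichotomy}
Let $\cX$ be a smooth proper model of $X$ over $\cO_K$, and let $\beta\in\Br(\Xb)[p]$. Either $\beta$ comes from $\Br(\cX_{\cO_L})$ for some finite $L/K$, or $\beta$ has a lift $A\in\Br(X_L)[p]$, for some finite $L/K$, such that $\ev_A^F:X(F)\to\Br(F)[p]$ is surjective for every finite $F/L$.
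\end{thm}

\begin{prop}\label{linebundle}
Let $X$ be a surface with a smooth projective model $\cX$, whose special fiber is $Y$. Suppose that a line bundle $\mathcal M$ on $\cX$ is trivial on $Y$ and is not a $p$-th power in $\Pic(\Xb)$. Then $X$ satisfies \textup{(W)}.
\end{prop}

\begin{proof}
The class $c_1(\mathcal M)\in H^2(\Xb,\mu_p)$ is nonzero by the Kummer sequence. Poincar\'e duality gives $y\in H^2(\Xb,\mu_p)$ with $y\cup c_1(\mathcal M)\neq0$. By Theorem \ref{dichotomy}, it is enough to show that the Brauer class of $y$ does not come from any $\Br(\cX_{\cO_L})$.

Suppose that it does. The map $\Br(\cX_{\cO_L})\to\Br(X_L)$ is injective, so after enlarging $L$ the extension is killed by $p$. It then lifts to the flat cohomology group $H^2_{fl}(\cX_{\cO_L},\mu_p)$. On $\Xb$ this lift differs from $y$ by the class of a line bundle. After enlarging $L$ again, that line bundle extends to the regular scheme $\cX_{\cO_L}$. Thus $y$ is the restriction of a class $\tilde y\in H^2_{fl}(\cX_R,\mu_p)$, where $R\subset\Kb$ is the strict henselization of $\cO_L$.

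Let $\overline Y$ be the special fiber of $\cX_R$. Choose a very ample line bundle $\mathcal H$ on $\cX_R$ with $H^1(\overline Y,\mathcal H)=0$, and a smooth curve $D\subset\overline Y$ cut out by a section of $\mathcal H|_{\overline Y}$. The bundles $\mathcal H$ and $\mathcal H\otimes\mathcal M$ have the same restriction to $\overline Y$, so this section lifts to each of them. We obtain smooth projective $R$-curves $\mathcal D_1,\mathcal D_2\subset\cX_R$, both with special fiber $D$, such that $\mathcal M\simeq\cO(\mathcal D_2-\mathcal D_1)$.

By \cite[Th\'eor\`eme 3.1]{Gro} we have $\Br(\mathcal D_j)\simeq\Br(D)=0$. Hence $\tilde y|_{\mathcal D_j}$ is the class of a line bundle $\mathcal N_j$. The restrictions of $\mathcal N_1$ and $\mathcal N_2$ to $D$ have the same class in $H^2_{fl}(D,\mu_p)$, so they agree in $\Pic(D)/p$. Degrees are constant in flat families, and therefore $\deg\mathcal N_1\equiv\deg\mathcal N_2\pmod p$ on the geometric generic fibers. This gives
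\[y\cup c_1(\mathcal M)=\deg\mathcal N_2-\deg\mathcal N_1=0\quad\text{in }\Z/p,\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}(b)]
Let $\cX$ be the given model and $Y$ its special fiber. The Picard number of $\Xb$ is $10=b_2(Y)$, and specialization preserves intersection numbers. After enlarging $K$, some line bundle on $\cX$ is therefore ample on $Y$, so $\cX$ is projective.

Take $\mathcal M=\Omega^2_{\cX/\cO_K}$. It is trivial on $Y$, because $Y$ is non-classical. On $\Xb$ it is the nonzero torsion element of $\Pic(\Xb)\simeq\Z^{10}\oplus\Z/2$, which is not a square. Proposition \ref{linebundle} applies.
\end{proof}

\begin{rem}
Surfaces as in Theorem \ref{examples}(b) exist, since non-classical Enriques surfaces lift to characteristic zero \cite{Lie}. The theorem covers both non-classical types, $\mu_2$ and $\alpha_2$, and every lift.
\end{rem}

\end{document}
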